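\documentclass[aps,prd,11pt,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Stable Entrapment of Polyhedral Networks of Domain Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a spherical domain wall can hold a stable network of
three-junctions with the pattern of any trivalent polyhedron. The model has a
quartic potential in $(3,1)$ dimensions. The network is formed by $N$ complex
fields with permutation symmetry and one conserved charge each. For every $N$
there is a single choice of couplings for which each trivalent polyhedron with
at most $N$ faces occurs as a finite energy solution of the full field
equations. These solutions are nonlinearly stable, with no symmetry imposed on
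the perturbations. For $N=32$ they include the buckyball and every other
fullerene with sixty junctions.
\end{abstract}

\maketitle

Domain walls separate regions that have settled in different ground states,
and they are met both in condensed matter and in models of the early universe
\cite{vs}. A wall may carry a condensate of other fields in its core
\cite{wit}. With three or more ground states, walls may meet at junctions and
form networks \cite{junc}. A wall may also close around a conserved charge,
and then it is the surface of a non-topological soliton \cite{nts}.

Bazeia and Brito \cite{bb} brought these possibilities together in a model with
$Z_2\times Z_3$ symmetry, where a host wall entraps a network of
three-junctions. They argued in the thin wall approximation that a spherical
host may carry a tetrahedron, a cube or a dodecahedron, and a buckyball if the
$Z_3$ symmetry is broken. The idea was later applied to soliton stars
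\cite{stars}. Sutcliffe \cite{sut} tested it numerically on a fixed Q-ball
background. He obtained the cube and a few other networks, and all of them had
negative modes, in which a face shrinks. He also found that the assignment of
vacua to faces and the balance of tensions exclude the tetrahedron, the
dodecahedron and the fullerenes, and concluded that fullerene networks should
not be expected on any soliton.

In the present work we prove that all the trivalent polyhedra can be
entrapped, and can be stable, in one renormalizable model. We change the
entrapped sector in two ways. It has $N$ equivalent phases, so all segments
have the same tension and every assignment of distinct phases to faces is
allowed. Also, each phase carries its own conserved charge, so a face resists
shrinking and a segment can be curved by a difference of pressure. The shapes
we use are the circle packing foams of Eppstein \cite{epp}. He showed that they
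are in equilibrium, and noted that an equilibrium foam may be unstable
\cite{wcg}. The stability theorem of Milman and Xu \cite{mx} concerns
M\"obius-flat partitions in three or more dimensions and does not cover them.
We therefore derive below the properties of these foams that the field theory
requires.

We first introduce the model. It contains a real field $\sigma$ and complex
fields $\psi,\varphi_1,\dots,\varphi_N$, each with kinetic term
$\frac12|\partial\,\cdot\,|^2$. With $|\varphi|^2=\sum_i|\varphi_i|^2$, the
dimensionless potential is
\be\label{V}
V=U(\sigma,|\psi|)+\frac12(g^2\sigma^2-m^2)|\varphi|^2+\lambda|\varphi|^4
+\lambda\delta\sum_{i<j}|\varphi_i|^2|\varphi_j|^2 .
\ee
For the host we write $y=1-\sigma$, $f=|\psi|$ and
$\Lambda(y)=(y-\alpha)(y-2)$, and take
\be\label{U}
U=(1+c^2)\int_0^y\Lambda(t)\,t\,dt+\frac12\Lambda(y)(f^2-c^2y^2)
+\frac14(f^2-c^2y^2)^2+2f^2 .
\ee
Here $0<c\le1/2$, and $\alpha<1$ is fixed close enough to $1$. For small $c$,
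$U(\sigma,0)$ is the potential $(\sigma^2-1)^2/4$ with its $Z_2$ symmetry
slightly broken. We shall see that $U$ supports a spherical wall
$\Sigma_0=(\sigma_0,f_0)$. Outside the wall the fields $\varphi_i$ are massive.
In its core, where $\sigma=0$, they have $N$ degenerate phases, in each of
which a single $\varphi_i$ condenses. The potential is invariant under all
permutations and phase rotations of the $\varphi_i$, so no pattern is built
into the couplings.

By a trivalent polyhedron we mean a three-connected planar graph with three
edges at each vertex. We write points of space as $rn$, with $n$ on the unit
sphere $S^2$, and denote by $1_C$ the characteristic function of a set $C$.
Our result is the following.

{\it Let $N\ge4$ and $\eta>0$. There are $g,m,\lambda,\delta>0$, with $V\ge0$,
and an amplitude $\varphi_*>0$ with this property. Every trivalent polyhedron
with at most $N$ faces is the graph of a partition of $S^2$ into cells $C_i$,
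bounded by circular arcs that meet at $120^\circ$, for which the field
equations have a nonempty family ${\cal M}$, compact in $H^1$, of finite energy
solutions
\be\label{sol}
\sigma=\sigma(rn),\qquad \psi=e^{i\omega_0t}f(rn),\qquad
\varphi_i=\varphi_*e^{i\omega_it}\Phi_i(rn),\qquad f,\Phi_i\ge0 .
\ee
In each of them $(\sigma,f)$ is within $\eta$ of $\Sigma_0$ in $H^1$ and, after
a rotation,
\be\label{pattern}
\int\sigma_0^2\,|\Phi|^2\,d^3r<\eta,\qquad
\sum_{i=1}^N\int_{S^2}\Big|\int_0^\infty\Phi_i^2\,r^2dr-1_{C_i}\Big|\,dn<\eta ,
\ee
where $C_i$ is empty for the unused fields. The family is stable: for every
$\theta>0$, all Cauchy data close enough in $H^1\times L^2$ to those of a
member evolve for all time, and $(\sigma,|\psi|,|\varphi_i|)$ stays within
$\theta$, in $H^1$, of a translate of a member.}

The first inequality in (\ref{pattern}) says that the condensate lives in the
core of the host. The second says that each field fills its own face. In the
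proof we treat the host, then the network of zero width, and then restore the
width of the segments, the thickness of the condensate and the back reaction.

We begin with the host wall. A complex field of charge
$Q={\rm Im}\int\bar\psi\dot\psi$ has kinetic energy at least
$Q^2/(2\int|\psi|^2)$, and passing to moduli does not raise the gradient energy.
So the energy is bounded below by the functional ${\cal E}$ of the moduli which
is the static energy plus one such term for each charge. Its critical points
give solutions of the form (\ref{sol}). We call ${\cal E}_h(\Sigma)$ the part
that involves only $\Sigma=(\sigma,f)$.

At frequency $\omega_0=2$ the choice $f=cy$ reduces both host equations to
$\Delta y=\Lambda(y)y$. Rescaling the field and the coordinates by $2+\alpha$
gives $\Delta\tilde y=\mu\tilde y-\tilde y^2+\tilde y^3$, with
$\mu=2\alpha/(2+\alpha)^2$. We use Theorems 2 and 4 of Ref.~\cite{lrn}. For
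$0<\mu<2/9$ there is a unique positive decaying solution up to translations.
It is radial and decreasing, and the only zero modes of its linearization
$\tilde H$ are the translations. As $\mu\to2/9$, that is as $\alpha\to1$, it
approaches the kink from $2/3$ to $0$ placed at a diverging radius, and
\be\label{lrn}
\frac{\langle\tilde y,\tilde H^{-1}\tilde y\rangle}{\int\tilde y^2}
=-\frac12\frac{d}{d\mu}\ln\int\tilde y^2\;\longrightarrow\;-\infty .
\ee
By uniqueness this is the solution obtained in Ref.~\cite{bl} by minimizing
under one constraint, so $\tilde H$ has just one negative mode. We thus get
$\Sigma_0$, with charge $Q_0=2\int f_0^2$. The field $\sigma_0$ increases
radially and has a simple zero at a radius $R$.

The fluctuations of $(y,f)$ along $(1,c)$ and $(-c,1)$ are governed by
\be
H_\parallel=-\Delta+\Lambda+y\Lambda',\qquad
H_\perp=-\Delta+\Lambda+c^2(2+\alpha)y+2c^4y^2 .
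\ee
Since $y$ is a positive zero mode of $-\Delta+\Lambda$, the operator $H_\perp$
is positive and $H_\perp\ge2c^2y$. Integrating the equation for $y$ gives
$2\alpha\int y\le3\int y^2$. Hence
$\langle y,H_\perp^{-1}y\rangle\le3\int y^2/(4\alpha c^2)$. The Hessian of
${\cal E}_h$ is $H+|\chi\rangle\langle\chi|$, where
$H=H_\parallel\oplus H_\perp$ and $\chi=4(cy,y)/[(1+c^2)\int y^2]^{1/2}$.
By (\ref{lrn}), $\langle\chi,H^{-1}\chi\rangle<-1$ for $\alpha$ near $1$. The
Hessian is then positive along $H^{-1}\chi$. This direction is negative for
$H$, so $H$ is positive on $\chi^\perp$, apart from translations. The two
subspaces are orthogonal for the Hessian, and the continuum has a gap.
Therefore ${\cal E}_h$ is uniformly convex near $\Sigma_0$ in $H^1$, in the
directions $L^2$-orthogonal to the translations. From now on we measure lengths
and times in units of $R$, which multiplies $U$ by $R^2$ and puts the wall at
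$r=1$.

We also record that $U\ge{\rm const}\,(y^2+f^2)$ with a positive constant.
Indeed the coefficient of $f^2/2$ is $4+\Lambda-c^2y^2\ge1$. At $\alpha=1$ we
have $U(\sigma,0)=y^2[(y-2)^2-c^2y(y-2)+c^4y^2]/4$, and the bound persists for
nearby $\alpha$.

We now describe the network, following Ref.~\cite{epp}. By the
Koebe--Andreev--Thurston theorem \cite{kat} there are discs $D_i\subset S^2$
with disjoint interiors, one for each face of the polyhedron, which are tangent
exactly when the faces are adjacent. They leave one triangular gap $T$ for each
vertex. Each gap has a stereographic chart, with coordinate $\x$, in which its
corners are unit vectors $\x_0,\x_1,\x_2$ at $120^\circ$, its three
{\it sides} lie on the circles of radius $\sqrt3$ centered at $-2\x_k$, and it
contains the origin. We place a junction at the origin and draw the three
{\it arms} $t\x_k$, $0\le t\le1$.

An arm lies on the circle whose inversion exchanges two tangent discs. So the
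two arms that reach a point of tangency form one circular arc. These arcs bound
closed cells $C_i\supset D_i$ with the required graph. The curvature vector of
an arc is the mean of those of the two circles it touches. Its geodesic
curvature towards $C_i$ is thus $\kappa=p_i-p_j$, where the pressure $p_i$ is
half the geodesic curvature of $\partial D_i$.

The packing can still be moved by M\"obius transformations, and we use this
freedom to obtain stability. It is simpler to keep the packing and vary the
round metric. In any stereographic chart a round metric is $|d\x|^2/v^2$, where
$v$ is a positive element of the four-dimensional space ${\cal P}$ of
polynomials
\be
v=a_2|\x|^2+2\,{\bf a}_1\cdot\x+a_0 .
\ee
Its Gaussian curvature is $K=4(a_0a_2-|{\bf a}_1|^2)>0$. Under a change of
chart $v$ is multiplied by the local scale factor, and ${\cal P}$ is preserved.
Such conformal factors also play a central role in Ref.~\cite{mx}.

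We study small deformations of the network. Let $s$ be arc length and $u$ the
normal displacement, with the normal fixed by the direction of $s$ and the
orientation of the sphere. A prime denotes $d/dt$ along an arm. We set
\be\label{J}
J=\sum_{\rm arcs}\int\big[u_s^2-(K+\kappa^2)u^2\big]ds
-\sum_{\rm arms}v'u^2\big|_{t=0}.
\ee
This is the second variation of length at fixed areas, as will be seen below.
The admissible $u$ are in $H^1$ on each arc, obey $\sum u=0$ over the three
arms at each junction, and obey $\oint u\,ds=0$ around each cell. Our first
claim is that {\it for a suitable round metric $J\ge0$ on admissible
displacements, with equality only for rigid rotations.}

The area conditions allow us to write
\be
u=\frac{d}{ds}\Big(\frac hv\Big)=h'-h\,\frac{v'}{v},
\ee
where $h$ is continuous on the network and transforms like $v$. The junction
condition becomes $\sum h'=0$, so the space of admissible $h$ does not depend
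on $v$. The elements of ${\cal P}$ give the rotations. On an arm $ds=dt/v$ and
$K+\kappa^2=2vv''-v'^2$, and differentiation gives
\be\label{bol}
u_s+v'u=vh''-v''h,\qquad u_{ss}+(K+\kappa^2)u=v^2h''' .
\ee
For $h$ smooth on each arc we integrate (\ref{J}) by parts. The terms at the
points of tangency cancel, and $v''h$ is common to the three arms of a
junction. We get
\be\label{linear}
J_v(h)=-\sum_{\rm arms}\Big[(vh'-v'h)h''\big|_{t=0}
+\int_0^1(vh'-v'h)\,h'''\,dt\Big].
\ee
Thus $J_v(h)$ is linear in $v$. By density this holds for every admissible $h$,
and it defines $J_v$ for all $v\in{\cal P}$.

We next bound $J_v$ below by a sum over the gaps. We need the minimum of the
integral in (\ref{J}) over one circular arc, of angle $2\theta<2\pi$ and chord
$l$, when $\int u\,ds=0$ and the end values $u_0,u_1$ are given. For
$u_0=u_1=0$ the integral is positive unless $u=0$, by Wirtinger's inequality on
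the full circle. So the minimizer is the solution of
$u_{ss}+(K+\kappa^2)u={\rm const}$, and the minimum is
\be\label{arc}
\frac{2\cos\theta}{l}(u_0^2+u_1^2)+\frac{G}{l}(u_0+u_1)^2,\qquad
G=\frac{\theta-\sin\theta\cos\theta}{\sin\theta-\theta\cos\theta}
=\frac{\int_0^\theta2\sin^2t\,dt}{\int_0^\theta t\sin t\,dt}.
\ee
The last form shows that $2\cos\theta\le G\le2$. The chord between two points
is $l=|\x-\tilde\x|/\sqrt{v(\x)v(\tilde\x)}$, and $\cos\theta/l$ is the rate of
change of $\ln l$ as the arc is prolonged. With $v_k=v(\x_k)$ and
$\tau=a_0-a_2$ this gives
\be\label{chords}
\frac{2\cos\theta}{l}=2a_0+v'(0)=v_k+\tau\quad\text{on arm }k,\qquad
\frac{2\cos\theta}{l}=\tau,\quad\frac1l=\sqrt{\frac{v_jv_k}{3}}
\quad\text{on side }jk .
\ee

In a gap $T$, let $P_T\in{\cal P}$ agree with $h$ at the junction and at the
three corners. Let $-e_k$ and $d_k$ be the slopes of $h-P_T$ at $t=0$ and $t=1$
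on arm $k$. They do not depend on $v$, and $\sum e_k=0$. We extend $h$ to the
sides of $T$, taking for $h-P_T$ the minimizer (\ref{arc}) that matches the
values and slopes at the corners. This defines $h$ and a continuous $u$ on
every circle $\partial D_i$, and
\be\label{split}
2J=\sum_iJ(\partial D_i)+\sum_T\Delta_T,\qquad
\Delta_T=2J(\text{arms of }T)-J(\text{sides of }T).
\ee
Here the junction term of (\ref{J}) is counted with the arms. Wirtinger's
inequality gives $J(\partial D_i)\ge0$, with equality only if $h$ agrees on
$\partial D_i$ with an element of ${\cal P}$.

Subtracting any $P\in{\cal P}$ from $h$ leaves $\Delta_T$ unchanged. Indeed, by
(\ref{bol}) the cross term on each arm or side reduces to the boundary term
$u\,(P/v)_{ss}$. At a corner the three curves share the same $u$. Also
$(P/v)_{ss}$ is affine in the curvature vector, and that of the arm is the mean
of those of the sides. So these terms cancel. At the junction the cross term is
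$-(vP''-v''P)\sum u=0$. We may therefore subtract $P_T$ and apply
(\ref{arc}) and (\ref{chords}), with $G\ge2\cos\theta$ on the arms and $G\le2$
on the sides. The result is $J_v(h)\ge\sum_T{\cal D}_T$, where
\be\label{D}
{\cal D}_T=\sum_k\big[2a_0e_k^2+v_kd_k^2+(v_k+\tau)(d_k-e_k)^2\big]
-\sum_{j<k}\sqrt{\frac{v_jv_k}{3}}\,(d_j-d_k)^2 .
\ee
By continuity this bound also holds for $v\ge0$ with a zero.

We apply it to an element $v_\p\ge0$ that vanishes at a point of tangency $\p$
of the packing. In the chart of any gap, $v_\p$ is a positive multiple of
$|\x-\p|^2$, or a constant if $\p$ is at infinity. The point $\p$ is interior
neither to the gap nor to its three discs, so $|\p|\ge1$, with equality only at
a corner. For $\{i,j,k\}=\{0,1,2\}$ let $q_i=(v_j+v_k-v_i)/2$. For
$v=|\x-\p|^2$ we have $\tau=|\p|^2-1$ and $2q_i=|\p+2\x_i|^2-3\ge0$. It follows
that
\be\label{cone}
q_0q_1+q_1q_2+q_2q_0=\tfrac34\tau^2,\qquad
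v_jv_k=q_i^2+\tfrac34\tau^2,\qquad 2a_0=\tau+\tfrac23\textstyle\sum q_i .
\ee
We show that ${\cal D}_T$ is positive definite when $\tau>0$. It is then
nonnegative at a corner, by continuity.

We scale to $\tau=1$ and put $\gamma(q)=\sqrt{q^2/3+1/4}-1/2$. Then
\begin{gather}
{\cal D}_T=S+\sum_i\big[q_iS_i-\gamma(q_i)(d_j-d_k)^2\big],\label{Dq}\\
S=2\sum_k(e_k^2-d_ke_k)+\sum_{j<k}d_jd_k,\qquad
S_i=\frac23\sum_ke_k^2+\sum_{k\ne i}\big[d_k^2+(d_k-e_k)^2\big].\nonumber
\end{gather}
We use the variables $e=(-2X,\,X+B,\,X-B)$ and
$d=(W-X,\,X+Z+A,\,X+Z-A)$, with $Y=X+Z/3$. They give
\begin{align}
S&=6WY+3Y^2-6YZ+\tfrac83Z^2-A^2-4AB+4B^2,\nonumber\\
S_0&=6Y^2+\tfrac{10}3Z^2+4A^2-4AB+\tfrac{10}3B^2,\label{S}\\
S_1&\ge2W^2+6X^2+\tfrac43B^2+d_2^2 .\nonumber
\end{align}
Let ${\cal K}$ be the set of all $q\in[0,\infty)^3$ for which (\ref{Dq}) is
positive definite. It is invariant under permutations, and it is convex because
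$\gamma$ is convex. It is preserved when any $q_i$ grows, because
$\gamma'\le1/\sqrt3$ and $S_0\ge\frac7{10}(d_1-d_2)^2$. It is enough to show
that ${\cal K}$ contains
\be\label{points}
\big(\tfrac34,\tfrac34,0\big)\qquad\text{and}\qquad
(q_0,q_1,0)\ \text{ with }\ q_0=\frac{3-q_1^2}{4q_1},\quad0<q_1\le\frac35 .
\ee
To see this, let $q$ obey (\ref{cone}), with $q_0$ its largest entry. If
$q_0\le3/4$, then $\sum q_i\ge3/2$ shows that $q$ dominates a convex
combination of the permutations of the first point. If $q_0\ge3/4$, it suffices
to treat $(q_0,\bar q,0)$ with $\bar q=q_1+q_2$, and (\ref{cone}) gives
$q_0\ge(3-\bar q^2)/(4\bar q)$. This convex curve passes through
$(q_0,\bar q)=(11/10,3/5)$, and its tangent there passes through $(3/4,3/4)$.
So $(q_0,\bar q)$ dominates a point of the curve in (\ref{points}) or of that
tangent segment.

At the first point we minimize the first sum in (\ref{D}) freely over the
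$e_k$, and find at least
$\frac{101}{60}(d_0^2+d_1^2)+\frac{47}{18}d_2^2$. Since $\sqrt7/4<2/3$, the
second sum is at most
\be
\tfrac12(d_0-d_1)^2+\tfrac23\big[(d_0-d_2)^2+(d_1-d_2)^2\big]
=\tfrac53(d_0^2+d_1^2)+\tfrac{20}9d_2^2
-\tfrac12\big(d_0+d_1+\tfrac43d_2\big)^2,
\ee
which is smaller for $d\ne0$. On the curve we have $q_0\ge11/10$ and
$\gamma(q_1)\le q_1^2/3$, so that
\be
q_1d_2^2-\gamma(q_1)(d_0-d_2)^2\ge-\tfrac5{12}q_1^2d_0^2
\ge-\tfrac12q_1^2(W^2+5X^2).
\ee
With (\ref{S}) this gives ${\cal D}_T\ge{\cal D}_++{\cal D}_-$, where
\begin{align}
{\cal D}_+&=\big(2q_1-\tfrac12q_1^2\big)W^2+6WY+(6q_0+3)Y^2-6YZ
+\tfrac{19}3Z^2+\tfrac92q_1X^2,\nonumber\\
{\cal D}_-&=\big[4q_0-1-4\gamma(q_0)\big]A^2-4(q_0+1)AB
+\big(\tfrac{10}3q_0+\tfrac43q_1+4\big)B^2 .
\end{align}
Minimizing over $W$ subtracts $18Y^2/[q_1(4-q_1)]$, which is at most
$(6q_0+\frac32q_1+\frac43)Y^2$. In ${\cal D}_-$ we use $\gamma'\le1/\sqrt3$
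and the tangent, $q_1\ge\frac35-\frac37(q_0-\frac{11}{10})$. Rounding the
diagonal coefficients of ${\cal D}_-$ down, we find
\begin{align}
{\cal D}_+&\ge\big(\tfrac53+3q_1\big)Y^2-(6+3q_1)YZ+\tfrac{19}3Z^2,\\
{\cal D}_-&\ge2.16A^2-8.4AB+8.46B^2
+\big(q_0-\tfrac{11}{10}\big)\big(1.69A^2-4AB+2.76B^2\big).\nonumber
\end{align}
All three binary forms have negative discriminant, which proves
(\ref{points}).

We now choose the metric. We take $v=\sum_\p v_\p$, summed over all points of
tangency and scaled to $K=1$. Each $J_{v_\p}$ is nonnegative, so $J_v\ge0$ by
linearity. Suppose that $J_v(h)=0$. For each gap some $\p$ is not a corner, so
$d=e=0$ in every gap. Then $\Delta_T\ge0$, with equality only if $h=P_T$ on the
arms, and all terms of (\ref{split}) must vanish. Two neighboring gaps share
two circles, and equality in Wirtinger's inequality makes their $P_T$ agree on
both. Hence all the $P_T$ coincide and $u$ is a rotation. This proves the first
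claim. We use this metric from now on.

The fields can also nucleate new domains or reconnect segments, so we must go
beyond smooth deformations. Let $E=(E_i)$ be any partition of $S^2$ into sets
of finite perimeter \cite{maggi}. We call $\Gamma_{ij}$ the interface between
$E_i$ and $E_j$, $\nu$ its normal into $E_i$, and $L(E)$ the total length. For
densities $\varrho_i$ on the sphere we define
\be
{\rm dist}(\varrho)=\min_{O\in SO(3)}\sum_i\int_{S^2}|\varrho_i-1_{OC_i}| .
\ee
Our second claim is that {\it there is $\eta_0>0$ such that $L(E)>L(C)$
whenever $|E_i|=|C_i|$ for all $i$ and $0<{\rm dist}(1_E)\le\eta_0$.}

Suppose that this fails along a sequence with ${\rm dist}(1_E)\to0$. We pass to
subsequences freely and ignore the empty cells. Let $\rho_i$ be the distance to
$C_i$, and rotate each $E$ so as to minimize
\be\label{eps}
\epsilon^2=\sum_i\int_{E_i}\rho_i .
\ee
Then $0<\epsilon\to0$, and splitting at $\rho_i=\epsilon$ shows that
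$|E_i\setminus C_i|=O(\epsilon)$. We shall extract a displacement that
contradicts the first claim.

We use a local form of paired calibrations \cite{cal}. There are smooth tangent
fields $\xi_i$ with $|\xi_i|\le1/\sqrt3$ whose differences
$\xi_{ij}=\xi_i-\xi_j$ obey $|\xi_{ij}|\le1$, and such that $\xi_{ij}$ is a
unit field near the arc $C_i\cap C_j$ and is the normal into $C_i$ on it. Near
a junction we give the three fields the length $1/\sqrt3$ and constant
directions in the chart, along the bisectors of their cells, and set the others
to zero. On leaving along an arc we switch off $\xi_i+\xi_j$ and the third
field by a common factor. We then interpolate the angle of $\xi_{ij}$ between
the two ends, and finally cut off all the fields away from the network. The
divergence theorem and the equality of the areas give
\be\label{cal}
0\ge L(E)-L(C)={\cal X}-\sum_{i\ne j}\int_{E_i\cap C_j}
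(\dv\xi_{ij}+p_i-p_j),\qquad
{\cal X}=\sum_{i<j}\int_{\Gamma_{ij}}(1-\xi_{ij}\cdot\nu).
\ee
Near an arc we use $s$ and the signed distance $z$ to its circle, positive in
$C_i$. The field $\xi_{ij}$ is tilted from $\nabla z$ towards increasing $s$ by
an angle $b(s)z+O(z^2)$. At a junction, with $s$ pointing away from it, $b$ is
the geodesic curvature of the chart line normal to the arm, so $b=v'$. From
$\Delta z=-\kappa-(1+\kappa^2)z+O(z^2)$ we get
\be\label{div}
\dv\xi_{ij}+p_i-p_j=-{\cal W}z+O(z^2),\qquad {\cal W}=1+\kappa^2+b^2-b_s .
\ee

The integrand on $E_i\cap C_j$ in (\ref{cal}) is thus $O(\rho_i)$, and
${\cal X}=O(\epsilon^2)$. The same argument applies to the fields
$(1-\rho_i^2/10)\,\xi_i$, whose differences have length at most
$1-(1-1/\sqrt3)\max(\rho_i^2,\rho_j^2)/10$. Together they give
\be\label{apriori}
\int_{\Gamma_{ij}}\big(|\nu-\xi_{ij}|^2+\rho_i^2+\rho_j^2\big)=O(\epsilon^2).
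\ee
Outside any fixed neighborhood of $C_i$, both the area and the boundary length
of $E_i$ are therefore $O(\epsilon^2)$. The Sobolev inequality $BV\subset L^2$,
applied to $1_{E_i}$ times a cutoff, improves that area to $O(\epsilon^4)$.
These distant pieces are negligible in what follows.

For an arc $0\le s\le\ell$ between $C_i$ and $C_j$, consider the thin rectangle
$-a<s<\ell+a$, $-a<z<0$, on which $\rho_i\ge|z|$. For $k=0,1$, let $M_k(s)\,ds$
be the integral of $|z|^k$ over the part of $E_i$ in the slice
$(s,s+ds)$. Then $\int M_k\,ds=O(\epsilon^{k+1})$. Since $\partial_s$ generates
a rotation, $dM_k$ is the projection on the $s$ axis of the measure
$|z|^k\,\partial_s\cdot\nu$ carried by $\partial E_i$. On $\Gamma_{ij}$ we have
$\partial_s\cdot\nu=O(|\nu-\xi_{ij}|+\rho_i)$, which contributes
$O(\epsilon^{k+1})$ by (\ref{apriori}). For $s<2\ell/3$ the other interfaces
have length $O(\epsilon^2)$, except for $\Gamma_{ij'}$ near the junction $s=0$,
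where $j'$ is the third cell. There $\partial_s\cdot\xi_{ij'}$ is close to
$\sqrt3/2$, so the part with $\partial_s\cdot\nu<0$ again has length
$O(\epsilon^2)$. Thus the total decrease of $M_k$ on $s<2\ell/3$ is
$O(\epsilon^{k+1})$, and so is its total increase on $s>\ell/3$. It follows
that $M_k/\epsilon^{k+1}$ is bounded, uniformly and in variation, and converges
almost everywhere. Near a junction the two rectangles of $C_i$ cover its
complement. So a disc of radius $\theta$ about a junction contributes only
$O(\theta\epsilon)$ to $|E_i\setminus C_i|$, and $O(\theta\epsilon^2)$ to
(\ref{eps}) and to the area integrals in (\ref{cal}).

In a thin strip around a compact part of the open arc, all interfaces other
than $\Gamma_{ij}$ have length $O(\epsilon^2)$. So does the part of
$\Gamma_{ij}$ with $\nu\cdot\nabla z\le0$. Hence, outside a set of $s$ of
vanishing measure, each slice passes from $E_j$ to $E_i$ exactly once, at a
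height $z(s)$. On these slices the functions $M_0$ for the two sides measure
the negative and positive parts of $z(s)$, and the two $M_1$ add up to
$z(s)^2/2$, to leading order. So $z(s)/\epsilon$ converges in measure to a
bounded function $u(s)$, and $(1_{C_i}-1_{E_i})/\epsilon$ converges to the
measure $u\,ds$ on $\partial C_i$. The equality of the areas gives
$\oint u\,ds=0$ around each cell. The stationarity of (\ref{eps}) under
rotations makes $u$ orthogonal in $L^2$ to their normal displacements. By
bounded convergence, (\ref{eps}), (\ref{cal}) and (\ref{div}) give
\be\label{limit}
\int u^2ds=2,\qquad
\limsup\frac{2{\cal X}}{\epsilon^2}\le\int{\cal W}u^2ds ,
\ee
with integrals over the whole network.

It remains to bound ${\cal X}$ below. Let $\zeta$ be smooth on the sphere, and
let $\perp$ be the quarter turn that takes $\nabla z$ to the direction of $s$.
The divergence theorem for the fields $\zeta\xi_i^\perp$ gives
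\be
\frac1\epsilon\sum_{i<j}\int_{\Gamma_{ij}}\zeta\,\xi_{ij}^\perp\cdot\nu
\;\longrightarrow\;\int u\,(\zeta_s-b\zeta)\,ds .
\ee
We have $(\xi_{ij}^\perp\cdot\nu)^2\le2(1-\xi_{ij}\cdot\nu)$. Also the length
measure of $E$ converges to that of $C$, by lower semicontinuity and
$L(E)\le L(C)$. So the square of the right side is at most
$\int{\cal W}u^2ds\int\zeta^2ds$. Since $\zeta$ is arbitrary, $u$ is in $H^1$
on each arc, $\sum u=0$ at each junction, and
\be
0\ge\int\big[(u_s+bu)^2-{\cal W}u^2\big]ds
=\int\big[u_s^2-(1+\kappa^2)u^2+(bu^2)_s\big]ds=J .
\ee
Thus $u$ is admissible, nonzero and orthogonal to the rotations, with $J\le0$.
This contradiction proves the second claim.

We now give the segments a finite width. We follow the method of Kohn and
Sternberg \cite{ks}, in which an energy barrier of the limiting problem is
inherited by the fields. We may assume that $\eta$ is smaller than $\eta_0$ and
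than half the area of every nonempty cell. For $\phi:S^2\to\mathbb R^N$, with
$I_i=\int\phi_i^2$, let
\be\label{F}
F(\phi)=\int_{S^2}\Big[\delta|\nabla\phi|^2
+\frac1\delta\sum_{i<j}\phi_i^2\phi_j^2
+\frac{(|\phi|^2-1)^2}{\delta^2}\Big]
+\frac1\delta\sum_i\frac{(I_i-|C_i|)^2}{I_i}.
\ee
For an empty cell the last summand is $I_i$. As a trial state we take
$\phi_i^*=e^{-\rho_i/\delta}/(\sum_je^{-2\rho_j/\delta})^{1/2}$, with
$\phi_i^*=0$ for empty cells. Across an arc this is the kink
$\phi_i^2=1/(1+e^{-2z/\delta})$, of width $\delta$ and unit tension. The
junctions contribute $O(\delta)$, and $I_i-|C_i|=O(\delta)$. So
$F(\phi^*)\to L(C)$ and ${\rm dist}(\phi^{*2})\to0$. We show that for small
$\delta$
\be\label{bar1}
\inf\{F(\phi):\ {\rm dist}(\phi^2)=\eta\}>F(\phi^*),
\ee
where $\phi^2$ stands for the densities $\phi_i^2$.

Otherwise there is a sequence with $\delta\to0$, ${\rm dist}(\phi^2)=\eta$ and
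$\limsup F\le L(C)$. Let $\Theta(|\phi|)$ rise smoothly from $0$ at
$|\phi|=1-\theta$ to $1$ at $|\phi|=1-\theta/2$. Then
\be
\Big|\nabla\frac{\Theta\,\phi_k^2}{|\phi|^2}\Big|\le
\frac{2|\nabla\phi|}{(1-\theta)^3}\Big(\sum_{i<j}\phi_i^2\phi_j^2\Big)^{1/2}
+{\rm const}(\theta)\,|\nabla\phi|\,\big||\phi|^2-1\big| .
\ee
The first term is at most $(1-\theta)^{-3}$ times the integrand of (\ref{F}),
and the second integrates to $O(\sqrt\delta)$. By compactness in $BV$, the
$\phi_k^2$ converge in $L^1$. The potential terms force the limits to be the
functions $1_{E_k}$ of a partition, and the last sum in (\ref{F}) forces
$|E_k|=|C_k|$. Letting $\theta\to0$, the limiting energy measure dominates the
length of each $\partial E_k$, hence of their union. So $L(E)\le L(C)$ with
${\rm dist}(1_E)=\eta$, against the second claim. We fix a $\delta$ for which
(\ref{bar1}) holds and ${\rm dist}(\phi^{*2})<\eta$.

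We next entrap this network in the fixed host. Let $\mu_g$ and $w(r)>0$ be the
lowest eigenvalue and eigenfunction of $-\Delta+g^2\sigma_0^2$ on radial
functions, with $\int w^2r^2dr=1$, and let $\beta=\int w^4r^2dr$. The potential
$\sigma_0^2$ has a single nondegenerate zero, so for $g\to\infty$ the harmonic
approximation applies \cite{semi}. It says that $\mu_g=O(g)$, that the gap
above $\mu_g$ is of order $g$, and that $g^{-1/4}w(1+t/\sqrt g)$ tends to a
Gaussian, with uniformly exponential tails. In particular $\sup w^2=O(\beta)$,
and both $\int w^2dr$ and $\int w^2r^4dr$ tend to $1$. We define
\begin{align}
{\cal F}(\Phi,\sigma)=&\int\Big[\delta|\nabla\Phi|^2
+\delta(g^2\sigma^2-\mu_g)|\Phi|^2+\frac{{\cal Y}(\Phi)}{\beta}
-\frac{2|\Phi|^2}{\delta^2}\Big]d^3r+\frac{4\pi}{\delta^2}
+\frac1\delta\sum_i\frac{(I_i-|C_i|)^2}{I_i},\nonumber\\
{\cal Y}(\Phi)=&\ \delta^{-2}|\Phi|^4+\delta^{-1}\sum_{i<j}\Phi_i^2\Phi_j^2 ,
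\end{align}
now with $I_i=\int\Phi_i^2d^3r$. We write ${\rm dist}[\Phi]$ for the distance
computed with the densities $\int_0^2\Phi_i^2r^2dr$. For $\Phi^*=w\phi^*$ we
have ${\cal F}(\Phi^*,\sigma_0)\to F(\phi^*)$, and ${\rm dist}[\Phi^*]<\eta$
for large $g$.

Consider a sequence with $g\to\infty$, ${\rm dist}[\Phi]\le\eta$ and
${\cal F}(\Phi,\sigma_0)$ bounded above. The norm of $\Phi$ in $r<2$ is
bounded, and for $r>2$ the term $g^2\sigma_0^2$ dominates. Hence
\be\label{conf}
\int\sigma_0^2|\Phi|^2d^3r=O(1/g),
\ee
and the whole norm is bounded. We write $\Phi=w(r)\phi(n)+\Phi^\perp$, with
$\phi=\int w\Phi\,r^2dr$. The gap gives $\Phi^\perp\to0$ in $L^2$. By the
Schwarz inequality the angular gradient energy of $\Phi$ is at least
$\int|\nabla\phi|^2/\int w^2r^4dr$. So $\phi$ converges weakly in $H^1(S^2)$
and strongly in $L^6$. For the quartic term we use
\be
{\cal Y}(\Phi)\ge w^4{\cal Y}(\phi)-{\rm const}\,w^3|\phi|^3|\Phi^\perp| .
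\ee
After integration and division by $\beta$ the last term tends to zero, since
$\int w^6r^2dr=O(\beta^2)$. Thus $\liminf{\cal F}\ge F(\phi)$ for the limit
$\phi$, and ${\rm dist}[\Phi]\to{\rm dist}(\phi^2)$. With (\ref{bar1}) we
conclude that for large $g$
\be\label{bar2}
\inf\{{\cal F}(\Phi,\sigma_0):\ {\rm dist}[\Phi]=\eta\}
>{\cal F}(\Phi^*,\sigma_0).
\ee

We finally let the host respond. We choose the remaining couplings and the
charges as
\be\label{par}
m^2=\mu_g+\frac2{\delta^3}-\frac1{\delta^2},\qquad
\lambda=\frac1{2\delta^3\beta\varphi_*^2},\qquad
Q_i=\frac{\varphi_*^2}{\delta}\,|C_i| ,
\ee
and keep the charge $Q_0$ of the host. Substituting
$|\varphi_i|=\varphi_*\Phi_i$ in the energy of the model (\ref{V}) gives
exactly
\be\label{E}
{\cal E}={\cal E}_h(\Sigma)+\frac{\varphi_*^2}{2\delta}\,
{\cal F}(\Phi,\sigma)+{\rm const}.
\ee
We fix $g$ so large that (\ref{bar2}) holds and $g^2>4m^2+4/\delta^2+1$. The
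$\varphi$ dependent part of $V$ is then negative only for $|\sigma|<1/2$, and
it is at least $-m^4/(16\lambda)$. So $V\ge0$ for small $\varphi_*$.

Let ${\cal B}$ be the set of configurations with $f,\Phi_i\ge0$ and
${\rm dist}[\Phi]\le\eta$, in which $\Sigma-\Sigma_0$ is orthogonal to the
translation modes and has $H^1$ norm at most $\eta_1$. It is weakly closed. The
Sobolev inequality gives
\be\label{back}
|{\cal F}(\Phi,\sigma)-{\cal F}(\Phi,\sigma_0)|
\le{\rm const}\,\|\Sigma-\Sigma_0\|_{H^1}\|\Phi\|_{H^1}^2 .
\ee
For small $\eta_1<\eta$, independent of $\varphi_*$, ${\cal E}_h$ is uniformly
convex on ${\cal B}$, and ${\cal F}$ is bounded below by a positive multiple of
$\|\Phi\|_{H^1}^2$ minus a constant. Suppose that
${\cal E}\le{\cal E}(\Sigma_0,\Phi^*)$. Then $\Phi$ is bounded in $H^1$ and
$\|\Sigma-\Sigma_0\|_{H^1}=O(\varphi_*)$. By (\ref{back}),
${\cal F}(\Phi,\sigma_0)\le{\cal F}(\Phi^*,\sigma_0)+O(\varphi_*)$. For small
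$\varphi_*$, (\ref{bar2}) shows that such a configuration has
${\rm dist}[\Phi]<\eta$ and $\|\Sigma-\Sigma_0\|_{H^1}<\eta_1$.

Every minimizing sequence in ${\cal B}$ has a strongly convergent subsequence.
To see this, take a weak limit and call $\tilde\Sigma,\tilde\Phi$ the
remainders. We compare the energy with that of the limit, dropping terms that
tend to zero. By convexity the host exceeds its limiting energy by a positive
multiple of $\|\tilde\Sigma\|_{H^1}^2$. The quartic term ${\cal Y}$ is lower
semicontinuous. In units of $\varphi_*^2/2$, the terms quadratic in $\Phi$ add
$\int[|\nabla\tilde\Phi|^2+(g^2-m^2)|\tilde\Phi|^2]$, up to
$O(\eta_1)\|\tilde\Phi\|_{H^1}^2$. The charge terms subtract at most
$(4/\delta^2)\int|\tilde\Phi|^2$, because $I_i\ge|C_i|/2$. With our choice of
$g$ and small $\eta_1$ the sum controls the $H^1$ norms of both remainders,
which must therefore tend to zero.

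The minimizers in ${\cal B}$ thus form a nonempty compact set ${\cal M}$, on
which both bounds that define ${\cal B}$ are strict. Any complex configuration
near ${\cal M}$ is brought into ${\cal B}$ by taking moduli, which is
continuous in $H^1$, and by a small translation, which the implicit function
theorem provides. Neither operation raises the energy. So the members of
${\cal M}$ are local minima at fixed charges with no further constraint. They
solve the field equations in the form (\ref{sol}), with
$\omega_i=Q_i/\int|\varphi_i|^2$ for the charged fields and likewise for
$\psi$. They obey (\ref{conf}), so for large $g$ they obey (\ref{pattern}) with
$2\eta$ in place of $\eta$, which is enough because $\eta$ is arbitrary.

Stability follows by the argument of Cazenave and Lions \cite{cl}. The field
equations are cubic wave equations, locally well posed in $H^1\times L^2$, and
they conserve the energy and the charges. Suppose that a sequence of initial
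data tends to those of a member of ${\cal M}$, while the moduli later reach a
small fixed distance $\theta$ from the translates of ${\cal M}$. At the first
such time a translation puts them in ${\cal B}$. Their charges tend to the
chosen ones and their energies tend to the minimum, so they form a minimizing
sequence. It must approach ${\cal M}$, which is a contradiction. The bound on
the moduli and the conserved energy then bound the $H^1\times L^2$ norm, so the
evolution is global. There are finitely many polyhedra with at most $N$ faces,
and only the charges in (\ref{par}) depend on the polyhedron. We may therefore
choose $\delta$, then $g$, then $\varphi_*$ for all of them at once. This
completes the proof.

For $N=32$ one model thus holds the four structures proposed in Ref.~\cite{bb}
and all the $1812$ fullerenes with sixty vertices \cite{atlas}. For the
buckyball we may start from the icosahedral packing and take
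$v_\p=1-\p\cdot n$ relative to its metric. The sum of the $v_\p$ is then
constant, so the cells keep the icosahedral symmetry. No breaking of the
threefold symmetry of the junctions is needed. The pentagons have the higher
pressure, and their sides bulge until all angles are $120^\circ$.

Several questions remain open. Our result is classical, the stability is local,
and the proof gives no numerical values for the couplings. It uses one
conserved charge for each face, and it makes no statement about the three-field
model of Ref.~\cite{bb} or about infinite hexagonal networks on a flat wall. It
would be interesting to know how few charges can hold a given polyhedron, and
whether fermions or gauge fields can replace them. On the other hand, the
construction needs little from the host beyond a nondegenerate stable spherical
wall, so it should adapt to other non-topological solitons, and to mixtures of
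immiscible condensates confined to a spherical shell.

\end{document}
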